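# Horizontal gauge momenta: an exact count for arbitrary symmetry groups, and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balseiro and Sansonetto gave sufficient conditions for a nonholonomic system with symmetry to have $k$ invariant horizontal gauge momenta, where $k$ is the rank of the intersection of the constraints with the tangent spaces to the orbits. They assume a free proper action, a trivial bundle, a one-dimensional shape space and two identities for the metric. We remove all of these hypotheses, weaken the dimension assumption, and determine the space of invariant gauge momenta exactly. In particular, we show that they extend smoothly across singular orbits. For bracket-generating constraints we also find the sharp bound for the number of all gauge momenta, invariant or not. For constraints of rank $r$ and step two it is $\binom{r+k+1}{k-1}$.

## 1. Setting and known results

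All objects are smooth. A nonholonomic system consists of a connected manifold $Q$, a Riemannian metric $\langle\cdot,\cdot\rangle$ with Levi-Civita connection $\nabla$, a subbundle $D\subset TQ$ of rank $r$, and a potential $U$. Its motions satisfy
$$\dot q\in D,\qquad \nabla_{\dot q}\dot q+\operatorname{grad}U\in D^\perp .$$
The fibrewise linear functions on the phase space $D$ are $J_Z(v)=\langle Z,v\rangle$ with $Z\in\Gamma(D)$. Along a motion with velocity $v$ we have $\frac{d}{dt}J_Z=\langle\nabla_vZ,v\rangle-Z(U)$.

Let a Lie group $G$ act on $Q$, preserving the metric, $D$ and $U$. Write $\eta_Q$ for the generator of $\eta\in\mathfrak g$, and put
$$V_q=\{\eta_Q(q):\eta\in\mathfrak g\},\qquad S_q=D_q\cap V_q,\qquad H_q=D_q\cap S_q^\perp .$$
A *gauge symmetry* is a smooth vector field $Z$, with $Z(q)\in S_q$ for all $q$, such that $J_Z$ is conserved. Then $J_Z$ is a *(horizontal) gauge momentum*. For free actions this is the definition used in [BGM, FGS2, BS]. Since $Z(U)=0$, conservation means
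$$\langle\nabla_vZ,v\rangle=0\quad\text{for all }v\in D.\tag{1}$$
Let $\mathcal G$ be the vector space of gauge symmetries and $\mathcal G^G$ the subspace of $G$-invariant ones.

The main theorem of Balseiro and Sansonetto [BS, §3.3] makes the following assumptions.

- (A1) $TQ=D+V$ (the *dimension assumption*).
- (A2) The bundle $S$ is trivial.
- (A3) The action is free and proper.
- (A4) $\dim Q/G=1$.
- (M) $\langle[X,Z],X\rangle=0$ and $\langle[Y,Z],Y\rangle=0$ for invariant sections $X$ of $H$ and $Y,Z$ of $S$.

It concludes that there are $k=\operatorname{rank}S$ independent invariant gauge momenta, found from a linear ODE on $Q/G$. The case $\dim Q/G>1$ is left open [BS, §5.4].

The other relevant results are these.

- The covariant form of the momentum equation goes back to [BKMM]. Sufficient conditions in coordinates for it to yield conservation laws are given in [Z, BMZ].
- An upper bound for the number of weakly Noetherian integrals is given in [FGS3].
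- Extension to singular orbits has been treated for particular systems: the rolling solid of revolution [CDS] and the ball in a surface of revolution [FGS1].
- The Hamiltonization and reduction theorems of [GM, BY, BGTZ, BM] assume that invariant gauge momenta exist. The introduction of [BM] describes the existence of gauge momenta in general as an open problem.

## 2. Results

### 2.1 Invariant gauge momenta

Call a subset of $Q$ *thin* if it is closed and lies in a countable union of submanifolds of codimension at least $2$. Let $Q^\circ$ be the open, dense, invariant set of points near which $\dim V_q$ and $\dim S_q$ are constant. We use two conditions.

- **(C1)** The sections of $D$, the generators $\eta_Q$ and their iterated brackets span $TQ$ at every point.
- **(C2)** $Q\setminus Q^\circ$ is thin.

The dimension assumption alone implies both, for any action (Lemma 4). Under (C2) the set $Q^\circ$ is connected (Lemma 3), so $S$ has a constant rank $k$ on it.

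For $q\in Q^\circ$ and $y\in V_q$, let $K_y$ be the element of least Hilbert–Schmidt norm in the affine space
$$\{(\nabla\eta_Q)_q:\eta_Q(q)=y\}\subset\mathfrak{so}(T_qQ).$$
For a free action this space is a single point. For $h\in H_q$, $y\in S_q$ and a local section $Z$ of $S$ with $Z(q)=z$, define
$$\alpha_z(h)=\langle\nabla_hZ,h\rangle,\qquad \beta_z(y)=\langle K_yz,y\rangle,\qquad \langle\widehat\nabla_hZ,y\rangle=\langle\nabla_hZ,y\rangle+\langle K_yz,h\rangle .\tag{2}$$
Since $S\perp H$, the form $\alpha_z$ depends only on $z$. The last formula defines a connection $\widehat\nabla$ on $S|_{Q^\circ}$ in the directions of $H$.

A *transport* is a linear isomorphism $S_q\to S_{q'}$ obtained by composing finitely many maps of two kinds: $\widehat\nabla$-parallel transports along curves in $Q^\circ$ tangent to $H$, and differentials of elements of $G$. Fix $q_0\in Q^\circ$, and let $\Phi\subset GL(S_{q_0})$ be the group of transports from $q_0$ to itself.

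**Theorem A.** *Assume (C1) and (C2). The action need not be free or proper.*

1. *Every invariant gauge symmetry on $Q^\circ$ extends uniquely to an invariant gauge symmetry on $Q$.*
2. *Evaluation at $q_0$ is an isomorphism from $\mathcal G^G$ onto*
$$F=\{z\in S_{q_0}:\ z\text{ is fixed by }\Phi,\ \text{and }\alpha_{\tau z}=0,\ \beta_{\tau z}=0\text{ for every transport }\tau\text{ from }q_0\}.$$
3. *The maximal number of functionally independent invariant gauge momenta is exactly $\dim F$. It equals $k$ if and only if $\alpha=0$, $\beta=0$ and $\Phi$ is trivial.*

Under (A1) and (A3), $\widehat\nabla$ descends to a linear connection on $S/G\to\bar Q=Q/G$, and $\Phi$ is its holonomy group. In a chart and frame write $\widehat\nabla=d+\sum\Gamma_i\,dx^i$. Let $C_0$ be the matrix with $k$ columns whose rows are the components of $\alpha$, of $\beta$ and of the curvature of $\widehat\nabla$, viewed as linear functionals on the fibre. Form $C_{j+1}$ by adjoining to $C_j$ the rows $\partial_ic-c\,\Gamma_i$, for all $i$ and all rows $c$ of $C_j$.

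**Corollary A′.**

1. *Assume (A1), (A3) and (M). Then $\dim\mathcal G^G$ is the dimension of the fixed space of the holonomy group. If $\bar Q\cong\mathbb R$, it is $k$. If $\bar Q\cong S^1$, it is $\dim\ker(P-1)$, where $P$ is the monodromy.*
2. *Assume (A1) and (A3), that $k\ge1$, that the data are real analytic, and that $\bar Q$ is simply connected. Then, in any one connected analytic chart and frame,*
$$\dim\mathcal G^G=k-\max_x\operatorname{rank}C_{k-1}(x).$$
3. *Assume (C1) and (C2). Suppose each $q\in Q^\circ$ is fixed by an isometry that preserves $D$ and the space of generators, and acts as $-1$ on $S_q$ and as $+1$ on $H_q$. Then $\alpha=\beta=0$.*

The case $\bar Q\cong\mathbb R$ of part 1 is the theorem of [BS]. For $\bar Q\cong S^1$ the conclusion stated in [BS] can fail. Example 1 is a classical system that satisfies all its hypotheses with $k=2$ and has $\mathcal G^G=0$.

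### 2.2 All gauge momenta

Let $\pi:A\to B$ be a linear surjection, with $\dim A=r$ and $\dim B=k$. Let $\mathfrak n_s(A)$ be the free nilpotent Lie algebra of step $s$ on $A$. Define $\mu_s(r,k)$ to be the dimension of the $\mathfrak n_s(A)$-module generated by $B$ subject to the relations $a\cdot\pi a=0$ for $a\in A$.

**Theorem B.** *Let $r\ge2$, $1\le k\le r$ and $s\ge2$. Then $\mu_s(r,k)$ is finite, and*
$$\mu_2(r,k)=\binom{r+k+1}{k-1}.$$
*Suppose that $D$ is bracket generating. Suppose also that at some $q\in Q^\circ$ we have $\dim S_q=k$ and the brackets of length at most $s$ of sections of $D$ span $T_qQ$. Then*
$$\dim\mathcal G\le\mu_s(r,k),$$
*and the space of all conserved functions $J_Z$, $Z\in\Gamma(D)$, has dimension at most $\mu_s(r,r)$. Both bounds are attained, for all $r,k,s$, by systems satisfying (A1)–(A3) and (M).*

Both theorems rest on the following result, in which $G$ may be trivial.

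**Theorem C.** *Assume (C1) and fix $d\geq0$. The $G$-invariant first integrals that are polynomial of degree at most $d$ in the velocities form a finite-dimensional space. Such an integral is zero if it vanishes over a nonempty open subset of $Q$. Any such integral defined over the complement of an invariant thin set extends smoothly over $Q$.*

The proof uses weighted prolongation, a method developed by Morimoto, Neusser [N1, N2] and Eastwood–Gover [EG]. For special distributions of constant type, such as contact or free step-two distributions, bounds for Killing-type equations can be obtained from [EG, N2]. Here no regularity of the bracket filtration is assumed, and finiteness is proved in every step.

## 3. A closed system for the first integrals

In this section $\pi:A\to B$ is any surjection of finite-dimensional vector spaces, and $\mathfrak n=\mathfrak n_s(A)$. Let $\mathcal J$ be a finite set of nonnegative integers and put $E=\bigoplus_{j\in\mathcal J}\operatorname{Sym}^jB$. Let $R\subset A\otimes E$ be the span of the elements $a\otimes(\pi a)^j$, for $a\in A$ and $j\in\mathcal J$. Define
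$$M=(\mathcal U(\mathfrak n)\otimes E)\big/\,\mathcal U(\mathfrak n)R,$$
where $\mathcal U$ denotes the enveloping algebra. This module is graded, with $A$ of degree one and $M_0=E$. For $\mathcal J=\{1\}$ it is the module that defines $\mu_s$.

**Lemma 1.** *$M$ is finite-dimensional.*

*Proof.* For $x\in\mathfrak n$, let $M^x$ be the set of elements of $M$ killed by some power of $x$. It is a submodule, because $\operatorname{ad}x$ is nilpotent and
$$x^l x'=\sum_i\binom li\big((\operatorname{ad}x)^ix'\big)\,x^{l-i}\qquad(x'\in\mathfrak n).$$
Also, $xu\in M^x$ implies $u\in M^x$.

Fix $a,a'\in A$ and $j\in\mathcal J$, and put $e_i=(\pi a)^{j-i}(\pi a')^i$. Expanding $(a+ta')\cdot(\pi a+t\pi a')^j=0$ in powers of $t$ gives
$$a\,e_0=0,\qquad \binom ji\,a\,e_i=-\binom j{i-1}\,a'e_{i-1}\quad(1\le i\le j).$$
By induction, every $e_i$ lies in $M^a$. The elements $e_j=(\pi a')^j$ span $E$ as $a'$ and $j$ vary. Hence $M^a=M$ for all $a\in A$.

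We finish with a standard argument for integrable modules (cf. [K, Ch. 3]). Let $\mathcal N=\{x\in\mathfrak n:M^x=M\}$, so that $A\subset\mathcal N$. For $a\in A$ the operator $e^{ta}$ is defined on $M$, and $e^{ta}xe^{-ta}=e^{t\operatorname{ad}a}x$ as operators on $M$. So $\mathcal N$ is stable under $e^{t\operatorname{ad}a}$. Its span is therefore stable under $\operatorname{ad}A$ and contains $A$, so it is all of $\mathfrak n$.

Choose a basis $x_1,\dots,x_n$ of $\mathfrak n$ inside $\mathcal N$. By the Poincaré–Birkhoff–Witt (PBW) theorem,
$$M=\mathbb R[x_1]\cdots\mathbb R[x_n]\,E.$$
Each $\mathbb R[x_i]$ takes finite-dimensional subspaces to finite-dimensional subspaces. ∎

Now let $\Omega$ be a coordinate ball. Let $a\mapsto X_a$ be a linear map from $A$ to vector fields on $\Omega$, whose brackets of length at most $s$ span every tangent space. For a function $f$ with values in $E^*$, write $f_e$ for its component along $e\in E$. Consider a system
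$$X_af_{(\pi a)^j}=\ell_{a,j}(x)(f)\qquad(a\in A,\ j\in\mathcal J),\tag{3}$$
where each $\ell_{a,j}(x)$ is a linear functional on $E^*$ depending smoothly on $x\in\Omega$.

**Lemma 2.** *Let $m=\dim M$. There are scalar-valued linear differential operators $L_1,\dots,L_m$ on $\Omega$, which include the components of $f$, and a smooth $m\times m$ matrix $\Theta$ of one-forms on $\Omega$, with the following property. For every solution $f$ of (3) on any open subset of $\Omega$, the vector $\psi=(L_if)_i$ satisfies*
$$d\psi=\Theta\psi .$$

*Proof.* We have $\mathcal U(\mathfrak n)=T(A)/I$, where $T(A)$ is the tensor algebra and $I$ is the two-sided ideal generated by the iterated commutators of length $s+1$. Thus $M$ is the quotient of $T(A)\otimes E$ by $I\otimes E+T(A)R$.

Let $u=a_1\cdots a_l\otimes e$ act by $uf=X_{a_1}\cdots X_{a_l}f_e$. Let $\mathcal O_l$ be the $C^\infty(\Omega)$-span of these operators for words of length at most $l$. Here we identify two operators when they agree on all local solutions of (3). By the Leibniz rule, $X_a\mathcal O_l\subset\mathcal O_{l+1}$.

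We claim that a homogeneous element of degree $l$ of $I\otimes E+T(A)R$ acts as an element of $\mathcal O_{l-1}$. For $T(A)R$ this holds because (3) says that $R$ acts in $\mathcal O_0$.

The space $I\otimes E$ is spanned by elements $w\,c\,w'\otimes e$, with $w,w'$ words and $c$ a commutator of length $s+1$. The commutator $c$ acts as a vector field, which is a smooth combination of brackets of length at most $s$. So $c\,w'\otimes e$ acts in $\mathcal O_{s+|w'|}$. Applying $w$ proves the claim.

Choose homogeneous $u_1,\dots,u_m\in T(A)\otimes E$ projecting to a basis of $M$, beginning with a basis of $E$. Let $L_i$ be the operator given by $u_i$. By the claim and induction on $l$, every $\mathcal O_l$ lies in the $C^\infty(\Omega)$-span of the $L_i$.

Each coordinate field $\partial_\nu$ is a smooth combination of brackets. So $\partial_\nu\circ L_i$ lies in some $\mathcal O_l$, and is a smooth combination of $L_1,\dots,L_m$. The coefficients form $\Theta$. ∎

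**Lemma 3.** *Let $\Sigma\subset Q$ be thin. Then $Q\setminus\Sigma$ is dense and connected. If $\Theta$ is smooth on a coordinate ball $\Omega$, then every solution of $d\psi=\Theta\psi$ on $\Omega\setminus\Sigma$ extends smoothly to $\Omega$.*

*Proof.* The set $\Sigma$ has measure zero. Fix $x_0\in\Omega\setminus\Sigma$. The points $x$ for which the segment $[x_0,x]$ meets $\Sigma$ lie in the image of
$$(\sigma,t)\mapsto x_0+t(\sigma-x_0),\qquad \sigma\in\Sigma\cap\Omega,\ t\in\mathbb R.$$
This image is covered by countably many smooth images of manifolds of dimension less than $\dim Q$, so it has measure zero. Thus $\Omega\setminus\Sigma$ contains a dense star-shaped set and is connected. As this holds for every coordinate ball, $Q\setminus\Sigma$ is connected.

Define $\tilde\psi$ on $\Omega$ by solving the linear equation along the segments from $x_0$, with initial value $\psi(x_0)$. Then $\tilde\psi$ is smooth. It equals $\psi$ at every $x$ whose segment avoids $\Sigma$. By continuity, $\tilde\psi=\psi$ on $\Omega\setminus\Sigma$. ∎

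**Proof of Theorem C.** Near any point choose a frame $b\mapsto X_b$ of $D$, with $b\in B=\mathbb R^r$. Put $A=B\oplus\mathfrak g$ and $X_{(b,\eta)}=X_b+\eta_Q$, and let $\pi:A\to B$ be the projection. By (C1), the brackets of length at most some $s$ span the tangent spaces on a ball $\Omega$ about the point.

Take $\mathcal J=\{0,\dots,d\}$. Write the value of the integral at the velocity $X_b(x)$ as $\sum_jf_{b^j}(x)$. The equations of motion have the form
$$\dot x=X_b(x),\qquad \dot b=c_2(x)(b,b)+c_0(x).$$
The part of degree $j+1$ in $b$ of the conservation law expresses $X_bf_{b^j}$ as a smooth linear combination of the components of $f$. Since $G$ acts linearly on the fibres of $D$, invariance expresses each $\eta_Qf_e$ in the same way. Adding the two gives a system (3) with coefficients smooth on all of $\Omega$.

By Lemmas 1 and 2, an integral over $\Omega$ is determined by the value of $\psi\in\mathbb R^m$ at any one point. In particular, if it vanishes over a nonempty open subset of $\Omega$, it vanishes over $\Omega$. Connectedness of $Q$ gives the second assertion. Restriction to a single ball is therefore injective, which gives the first.

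The third follows from Lemma 3. The local extensions agree on overlaps, and are invariant and conserved, by density and continuity. ∎

## 4. Proof of Theorem A and Corollary A′

**Lemma 4.** *Let $G$ act on $Q$ by isometries.*

1. *The set $\Sigma$ of points near which $\dim V_q$ is not constant is thin. In particular, (A1) implies (C1) and (C2).*
2. *A continuous vector field $Z$ that is tangent to the orbits on a dense invariant set is tangent to all orbits.*

*Proof.* For any $q$, the map $G\times V_q^\perp\to Q$, $(g,w)\mapsto g\exp_qw$, is defined near $(e,0)$ and is a submersion there.

(1) The set $\Sigma$ is closed. Let $q\in\Sigma$ and $l=\dim V_q$. For $\eta$ in the isotropy algebra $\mathfrak g_q$, the skew map $(\nabla\eta_Q)_q$ preserves $V_q$ and $V_q^\perp$.

Suppose all these maps vanished on $V_q^\perp$. Then $\mathfrak g_q$ would fix $\exp_qw$ for all small $w\in V_q^\perp$. All orbits near $q$ would then have dimension at most $l$, and so exactly $l$ by semicontinuity. This contradicts $q\in\Sigma$. Hence for some $\eta\in\mathfrak g_q$ the map $(\nabla\eta_Q)_q$ is nonzero on $V_q^\perp$. Being skew, it has rank at least $2$ there.

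Let $V'$ be the rank $l$ bundle near $q$ spanned by generators that form a basis of $V_q$. The section $\eta_Q\bmod V'$ of $TQ/V'$ vanishes at $q$, and its derivative there has rank at least $2$. So near $q$ its zero set lies in a submanifold of codimension $2$. This zero set contains all nearby points with $\dim V=l$. Countably many such neighbourhoods cover $\Sigma\cap\{\dim V=l\}$, for each $l$. Thus $\Sigma$ is thin.

Under (A1), condition (C1) is immediate. Also $\dim S_q=r+\dim V_q-\dim Q$, so $Q\setminus Q^\circ=\Sigma$.

(2) For small $w\in V_q^\perp$ put $c_w(t)=\exp_q(tw)$. The generators are Killing fields, so $\dot c_w(t)$ is orthogonal to the orbits for all $t$. By the submersion property, the $w$ for which $c_w(1)$ lies in the given invariant set are dense near $0$. For these $w$,
$$\langle Z(c_w(1)),\dot c_w(1)\rangle=0,$$
and by continuity this holds for all small $w$. Replace $w$ by $tw$, divide by $t$ and let $t\to0$. This gives $\langle Z(q),w\rangle=0$. ∎

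**Proof of Theorem A.** Part 1 follows from Theorem C with $d=1$, together with Lemma 4(2). For the other parts we may therefore work on $Q^\circ$.

*Smoothness of the objects in (2).* The operator $K_y$ is the orthogonal projection of $(\nabla\eta_Q)_q$, for any $\eta$ with $\eta_Q(q)=y$, onto the orthogonal complement of
$$\mathfrak k_q=\{(\nabla\zeta_Q)_q:\zeta\in\mathfrak g_q\}.$$
The spaces $\mathfrak g_q$ form a vector bundle over $Q^\circ$. A Killing field is determined by its one-jet, so the kernel of $\mathfrak g_q\to\mathfrak k_q$ is $\{\zeta:\zeta_Q\equiv0\}$, which does not depend on $q$. Hence the $\mathfrak k_q$ also form a vector bundle. So $y\mapsto K_y$ is a smooth bundle map, and it is $G$-equivariant by construction.

*Splitting equation (1).* Let $Z$ be an invariant section of $S$. Then $[\eta_Q,Z]=0$, so $\nabla_{\eta_Q}Z=\nabla_Z\eta_Q$. Therefore $\nabla_yZ=K_yZ$ for all $y\in V$. For $v=h+y\in H\oplus S$ we get
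$$\langle\nabla_vZ,v\rangle=\alpha_Z(h)+\langle\widehat\nabla_hZ,y\rangle+\beta_Z(y).\tag{4}$$
The three terms have different degrees in $h$. So $Z$ is a gauge symmetry if and only if
$$\widehat\nabla Z=0,\qquad\alpha_Z=0,\qquad\beta_Z=0.\tag{5}$$

*Injectivity.* If $Z\in\mathcal G^G$, then (5) and invariance give $Z(q)=\tau Z(q_0)$ for every transport $\tau$ from $q_0$ to $q$. Hence $Z(q_0)\in F$.

The local sections of $H$ and the generators $\eta_Q$ span the bundle $D+V$ over $Q^\circ$. By (C1) they form a bracket-generating family on this connected manifold. We use the Chow–Rashevskii theorem in the following form [S]. For each $q\in Q^\circ$ there is a composition of flows of members of the family,
$$\varphi(t)=\varphi^n_{t_n}\circ\dots\circ\varphi^1_{t_1}(q_0),$$
and a parameter $t^*$, such that $\varphi(t^*)=q$ and $\varphi$ is a submersion at $t^*$.

Use parallel transport along the flows of sections of $H$, and the group action along the flows of generators. This gives transports $\tau(t):S_{q_0}\to S_{\varphi(t)}$ that depend smoothly on $t$ near $t^*$. In particular every point of $Q^\circ$ is reached by a transport, so evaluation at $q_0$ is injective.

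*Surjectivity.* Given $z\in F$, set $Z(q)=\tau z$ for any transport $\tau$ from $q_0$ to $q$. This is well defined because $\Phi$ fixes $z$. It is smooth because $Z(\varphi(t))=\tau(t)z$ and $\varphi$ is a submersion at $t^*$. By construction $Z$ is invariant and satisfies (5). This proves part 2.

*Independence.* Transports are invertible, so a basis of $\mathcal G^G$ is linearly independent at every point of $Q^\circ$. The corresponding momenta have independent fibre derivatives there, and so are functionally independent. Finally, $F=S_{q_0}$ holds exactly when $\Phi$ is trivial and $\alpha=\beta=0$. ∎

**Proof of Corollary A′.** (1) Let $X\in\Gamma(H)$ and $Y,Z\in\Gamma(S)$ be invariant, and put $v=X+Y$. Since $Z\langle v,v\rangle=0$, we have $\langle\nabla_vZ,v\rangle=\langle[v,Z],v\rangle$. Scaling $X$ and comparing with (4) gives
$$\alpha_Z(X)=\langle[X,Z],X\rangle,\qquad\beta_Z(Y)=\langle[Y,Z],Y\rangle,\qquad\langle\widehat\nabla_XZ,Y\rangle=\langle[X,Z],Y\rangle+\langle[Y,Z],X\rangle.\tag{6}$$
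For a free proper action, invariant sections span the fibres. So (M) is equivalent to $\alpha=\beta=0$, and Theorem A applies. When $\dim\bar Q=1$, the equation $\widehat\nabla Z=0$ is the ODE of [BS].

(2) This follows Nomizu's argument for Killing fields [No]. A solution $f$ of (5) is parallel, so it is killed by the curvature, and $C_0f=0$. Differentiating $cf=0$ gives $(\partial_ic-c\Gamma_i)f=0$. Hence $C_{k-1}f=0$ everywhere in the chart, which proves the inequality $\le$.

Conversely, by analyticity there is a ball on which each of $C_0,\dots,C_k$ has its maximal rank. Either $C_0=0$ there, or
$$1\le\operatorname{rank}C_0\le\dots\le\operatorname{rank}C_k\le k.$$
In both cases $\operatorname{rank}C_j=\operatorname{rank}C_{j+1}$ for some $j\le k-1$. The row span of $C_j$ is then stable under covariant differentiation. So $\ker C_{k-1}=\ker C_j$ is a parallel subbundle over the ball. The curvature, $\alpha$ and $\beta$ vanish on it, so it has a frame of solutions of (5).

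A germ of solution extends to any convex analytic trivializing chart by radial parallel transport. The extension is analytic, so it still satisfies (5). Thus the germs continue along all paths. They are single-valued because $\bar Q$ is simply connected.

(3) The isometry preserves $S$, $H$ and $K$, and hence $\alpha$ and $\beta$. So $\alpha_z(h)=\alpha_{-z}(h)=-\alpha_z(h)$ and $\beta_z(y)=\beta_{-z}(-y)=-\beta_z(y)$. ∎

## 5. Proof of Theorem B

Throughout this section $\mathcal J=\{1\}$, $\dim A=r$ and $\dim B=k$. Finiteness of $\mu_s(r,k)=\dim M$ is Lemma 1.

### 5.1 The upper bounds

On a small ball $\Omega\subset Q^\circ$ about $q$, choose a frame $a\mapsto X_a$ of $D$ that maps $\ker\pi$ onto $H$. A gauge momentum vanishes on $H$, so its value at $X_a$ is $f_{\pi a}$ for some $f:\Omega\to B^*$. The quadratic part of the conservation law reads
$$X_af_{\pi a}=-f_{\pi c_2(a,a)},$$
which is a system (3). By Lemma 2 its solutions on $\Omega$ form a space of dimension at most $\mu_s(r,k)$. Restriction to $\Omega$ is injective, by Theorem C for the trivial group. This bounds $\dim\mathcal G$. Taking $B=A$ gives the bound for all linear integrals.

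### 5.2 Sharpness

Give $A$ an inner product, regard $B$ as a subspace, and let $\pi$ be the orthogonal projection. Let $Q$ be the simply connected group with Lie algebra $\mathfrak n=\mathfrak n_s(A)$. Give it a left-invariant metric with $A\perp[\mathfrak n,\mathfrak n]$. Let $D$ be the left-invariant distribution defined by $A$, and take $U=0$.

For $a,a'\in A$ we have $\langle\nabla_aa,a'\rangle=\langle a,[a',a]\rangle=0$. So the motions are the curves $g\exp(ta)$, and we identify $D$ with $Q\times A$.

Let $G$ be the closed normal subgroup $\exp(B\oplus[\mathfrak n,\mathfrak n])$, acting by left translations. Then (A1)–(A3) hold, $S$ is the left-invariant bundle defined by $B$, and $Q/G\cong\mathbb R^{r-k}$. The elements of $B$ give $k$ independent invariant gauge symmetries. So (M) holds, by Theorem A and (6).

The finite-dimensional module $M$ integrates to a representation $\rho$ of the group $Q$. For $\lambda\in M^*$ define
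$$J^\lambda(g,a)=\lambda\big(\rho(g)\,\pi a\big).$$
This function is linear in $a$ and vanishes on $H$. It is conserved, because $a\cdot\pi a=0$ gives $\rho(\exp ta)\pi a=\pi a$. So it is a gauge momentum.

If $J^\lambda=0$, then differentiating at the identity shows that $\lambda$ kills $\mathcal U(\mathfrak n)B=M$. Hence $\dim\mathcal G=\mu_s(r,k)$. The case $k=r$ shows that the second bound is attained too.

### 5.3 The value in step two

Let $W=A^*\oplus\mathbb Re_0\oplus A$. Give it the symmetric bilinear form with $(\xi,a)=\xi(a)$ and $(e_0,e_0)=-1$, all other pairings between the summands being zero. Assign degrees $-1,0,1$ to the three summands. This grades $\mathfrak s=\mathfrak{so}(W)$ as $\mathfrak s_{-2}\oplus\dots\oplus\mathfrak s_2$, with $\mathfrak s_0=\mathfrak{gl}(A)$. The space $\mathfrak s_1\cong A$ acts by
$$a\cdot\xi=\xi(a)e_0,\qquad a\cdot e_0=a,\qquad a\cdot A=0.$$
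Then $[a,a']\xi=\xi(a')a-\xi(a)a'$. So $\mathfrak s_1\oplus\mathfrak s_2=A\oplus\Lambda^2A$ is $\mathfrak n=\mathfrak n_2(A)$.

Put $\mathfrak p=\mathfrak s_{\le0}$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the weights of a basis of $A^*$. Take as simple roots the $\varepsilon_i-\varepsilon_{i+1}$, which belong to $\mathfrak{gl}(A)$, and $\varepsilon_r$. The corresponding Borel subalgebra lies in $\mathfrak p$. We use two classical facts, which hold over $\mathbb R$ because $\mathfrak s$ is split.

- **(R1)** For $0\le j\le r$, the module $\Lambda^jW$ is irreducible, with highest weight $\varepsilon_1+\dots+\varepsilon_j$ [FH, §19.4].
- **(R2)** For a dominant integral weight $\lambda$, the kernel of the map from the Verma module to its irreducible quotient is generated by the vectors $f_i^{\lambda(h_i)+1}v_\lambda$. Here $v_\lambda$ is the highest vector, the $h_i$ are the simple coroots, and the $f_i$ are the negative simple root vectors [H, §21.4].

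Since $\Lambda^jA^*$ is $\mathfrak p$-stable, (R1) and PBW give
$$\Lambda^jW=\mathcal U(\mathfrak n)\,\Lambda^jA^*\qquad(0\le j\le r).\tag{7}$$

*The case $k=r$.* Fix a volume form and identify $A$ with $E=\Lambda^{r-1}A^*$ by $e(a)=\iota_a\mathrm{vol}$. The induced module
$$\mathcal U(\mathfrak s)\otimes_{\mathcal U(\mathfrak p)}E=\mathcal U(\mathfrak n)\otimes E$$
is a quotient of the Verma module of weight $\lambda=\varepsilon_1+\dots+\varepsilon_{r-1}$. It maps onto $\Lambda^{r-1}W$, with a graded kernel $\mathcal R$.

The generators in (R2) for the simple roots of $\mathfrak{gl}(A)$ already vanish in $E$. The remaining simple root $\varepsilon_r$ is orthogonal to $\lambda$, so its generator is $f_rv_\lambda\in A\otimes E$. Hence $\mathcal R$ is generated, as an $\mathfrak s$-module, by $\mathcal R_1=\mathcal R\cap(A\otimes E)$. Since $\mathcal R\cap E=0$, the space $\mathcal R_1$ is $\mathfrak p$-stable. So $\mathcal R=\mathcal U(\mathfrak n)\mathcal R_1$.

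Finally, $a\cdot e(a')=e_0\wedge\iota_a\iota_{a'}\mathrm{vol}$, so $\mathcal R_1$ is spanned by the elements $a\otimes e(a)$. Therefore $M\cong\Lambda^{r-1}W$ when $k=r$.

*The general case.* By its presentation, $M$ is now the quotient of $\Lambda^{r-1}W$ by the $\mathfrak n$-submodule generated by $e(\ker\pi)$. We claim that for $0\ne h\in A$,
$$\mathcal U(\mathfrak n)\,e(h)=\Lambda^{r-1}(h^\perp),\tag{8}$$
where $h^\perp$ is the orthogonal space to $h$ in $W$.

The inclusion $\subset$ holds because $h^\perp$ is $\mathfrak n$-stable and $e(h)\in\Lambda^{r-1}(h^\perp)$.

For the converse, write $A=\mathbb Rh\oplus A'$ and identify $A'^*$ with the annihilator of $h$. Put $W'=A'^*\oplus\mathbb Re_0\oplus A'$ and $\mathfrak n'=\mathfrak n_2(A')$. Then $h^\perp=W'\oplus\mathbb Rh$, so
$$\Lambda^{r-1}(h^\perp)=\Lambda^{r-1}W'\oplus\big(h\wedge\Lambda^{r-2}W'\big).$$
The vector $e(h)$ spans $\Lambda^{r-1}A'^*$. By (7) for $A'$, it generates the first summand under $\mathfrak n'$. For $\phi\in\Lambda^{r-2}A'^*$, the vector $e_0\wedge\phi$ lies in the first summand, and $h\cdot(e_0\wedge\phi)=h\wedge\phi$. By (7) again, the vectors $h\wedge\phi$ generate the second summand under $\mathfrak n'$. This proves (8).

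Choose a basis $h_1,\dots,h_r$ of $A$ whose first $r-k$ vectors span $\ker\pi$, with dual basis $\xi^1,\dots,\xi^r$. The space $\Lambda^{r-1}(h_i^\perp)$ is spanned by the basis monomials that omit $\xi^i$. So $M$ has a basis consisting of the monomials that contain all of $\xi^1,\dots,\xi^{r-k}$. Their number is
$$\binom{(2r+1)-(r-k)}{(r-1)-(r-k)}=\binom{r+k+1}{k-1}.$$
This completes the proof of Theorem B. ∎

**Remark.** For $k\ge2$ there is no bound in terms of $r$ and $k$ alone. Indeed, $\mathfrak n_s(A)$ acts on $\mathfrak n_s(B)$ through $\pi$ and the adjoint action. This module is generated by $B$ and satisfies $a\cdot\pi a=0$. Hence $\mu_s(r,k)\ge\dim\mathfrak n_s(\mathbb R^k)$, which tends to infinity with $s$.

## 6. Examples

**Example 1: monodromy on a circle.** A ball of unit mass, unit radius and moment of inertia $I>0$ rolls inside a circular cylinder, with $U=0$. Its centre moves on a cylinder of radius $R$, with coordinates $(\theta,z)$ and positively oriented cylindrical frame $(n,e_\theta,e_z)$. Thus $Q=S^1\times\mathbb R\times SO(3)$.

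Let $G=\mathbb R\times SO(3)$ act by axial translation and by right multiplication on $SO(3)$. The action is free and proper, and $Q/G=S^1$.

In terms of the spatial angular velocity $\omega$, the metric is $R^2\dot\theta^2+\dot z^2+I|\omega|^2$. The constraints are $\dot z=\omega\cdot e_\theta$ and $R\dot\theta=-\omega\cdot e_z$. Write $\hat u$ for the right-invariant field on $SO(3)$ with angular velocity $u$, so that $[\hat u,\hat w]=-\widehat{u\times w}$. Then $D$ has the orthogonal invariant frame
$$X=\partial_\theta-R\,\hat e_z\in H,\qquad Y_1=\partial_z+\hat e_\theta\in S,\qquad Y_2=\hat n\in S.$$
Its brackets are
$$[X,Y_1]=-(1+R)\hat n,\qquad[X,Y_2]=(1+R)\hat e_\theta,\qquad[Y_1,Y_2]=\hat e_z.$$
By (6), $\alpha=\beta=0$. So (A1)–(A4) and (M) all hold, with $k=2$. Again by (6),
$$\widehat\nabla_XY_1=-Y_2,\qquad\widehat\nabla_XY_2=\nu^2Y_1,\qquad\nu=\sqrt{I/(1+I)}.$$
For a solid ball, $\nu=\sqrt{2/7}$ is the classical frequency ratio of this problem. The monodromy has eigenvalues $e^{\pm2\pi i\nu}$, and $0<\nu<1$. Hence $\mathcal G^G=0$.

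**Example 2: every connection on a trivial bundle occurs.** Let $\bar Q$ be a connected Riemannian manifold of positive dimension, and let $\Gamma$ be any $k\times k$ matrix of one-forms on it. Using an embedding $(x^1,\dots,x^l):\bar Q\to\mathbb R^l$, write $\Gamma=\sum\Gamma_i\,dx^i$.

Let $Q=\bar Q\times\mathbb R^k\times(\mathbb R^k)^l$, with $G$ translating the coordinates $(u,w_1,\dots,w_l)$. Define $D$ by the vanishing of $\epsilon_i=dw_i-x^i\,du$, and take the metric
$$g_{\bar Q}+\Big|du+\sum\Gamma_i\epsilon_i\Big|^2+\sum|\epsilon_i|^2.$$
Then (A1)–(A3) hold and $H=T\bar Q=V^\perp$.

The invariant sections of $S$ are the fields $Y_f$ with $du(Y_f)=f$, for $f:\bar Q\to\mathbb R^k$, and they commute. For a vector field $X$ on $\bar Q$, the bracket $[X,Y_f]$ is vertical, with $du([X,Y_f])=Xf$ and $\epsilon_i([X,Y_f])=X(x^i)f$. By (6), condition (M) holds and $\widehat\nabla=d+\Gamma$.

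For instance, take $\bar Q=\mathbb R^2$ and $\Gamma=x^1dx^2\operatorname{diag}(0_j,1_{k-j})$. There are then exactly $j$ independent invariant gauge momenta, even locally. So once (A4) is dropped, the remaining hypotheses of [BS] allow every number from $0$ to $k$.

**Example 3: singular orbits.** Consider a smooth strongly convex solid of revolution rolling on a plane, with $G=SE(2)\times S^1$. Condition (A1) holds. The set $Q^\circ$ consists of the positions with non-vertical axis. There the action is free and proper, $k=2$ and $Q^\circ/G\cong\mathbb R$ [BS, §5.2].

At $q\in Q^\circ$, reflect space in the vertical plane through the axis, and reflect the body in the corresponding meridian plane. This is an isometry of $Q$ that fixes $q$, preserves $D$ and normalizes $G$. It reverses the angular velocities lying in that plane, which make up $S_q$, and it fixes the one normal to the plane.

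By Corollary A′(3) and Theorem A, there are exactly two independent invariant gauge momenta, and they are smooth at the vertical positions too. This recovers the known integrals [CDS] without computing a bracket or analysing an ODE at the poles.

**Example 4: non-invariant momenta.** Take $s=2$, $r=3$ and $k=2$ in §5.2, so that (A1)–(A4) and (M) all hold. In exponential coordinates $x_i$ and $z_{ij}=-z_{ji}$, the motion is
$$\dot x_i=v_i,\qquad \dot z_{ij}=\tfrac12(x_iv_j-x_jv_i),\qquad\dot v_i=0.$$
A basis of the $\mu_2(3,2)=6$ gauge momenta is
$$v_1,\qquad v_2,\qquad L=x_1v_2-x_2v_1,\qquad x_iL-2(z_{1i}v_2-z_{2i}v_1)\quad(i=1,2,3).$$
The first three are already functionally independent. So the bound "at most $k$" in [BS, §2.2] must be restricted to invariant gauge momenta. Theorem B gives the sharp bound on the dimension without that restriction.
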